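# Short proofs of Striker's theorems on permutation TSSCPPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Striker gave a bijection, preserving three statistics, between permutation matrices and a class of totally symmetric self-complementary plane partitions (TSSCPPs). We prove her theorem, for the same map, in two paragraphs from the definitions and without monotone triangles. We then show that the diagonals of the plane partition's fundamental domain are the sorted prefixes of the permutation's inversion sequence. This gives a short common proof of her Tamari and Catalan subposet theorems, in a stronger form.

## 1. Introduction

### The main theorem

A *TSSCPP boolean triangle* of order $n$ is an array $b_{i,j}\in\{0,1\}$, with $1\le i\le n-1$ and $n-i\le j\le n-1$, such that

$$
1+\sum_{i=j+1}^{r} b_{i,n-j-1}\ \ge\ \sum_{i=j}^{r} b_{i,n-j}\qquad(1\le j<r\le n-1). \tag{1}
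$$

The first index of an entry gives its *row* and the second its *diagonal*. Thus row $i$ has $i$ entries, and diagonal $n-1$ consists of the last entries of the rows. For convenience we add an empty row $0$.

These triangles encode the TSSCPPs in a $2n\times2n\times2n$ box (see Section 3). Let $P_n$ be the set of those with weakly decreasing rows. The corresponding plane partitions are called *permutation TSSCPPs*.

Identify $\sigma\in S_n$ with the matrix having ones in the positions $(m,\sigma(m))$. Its *inversion sequence* $e(\sigma)=(e_1,\dots,e_n)$ is given by

$$
e_m=\#\{h<m:\sigma(h)>\sigma(m)\}.
$$

Let $B(\sigma)$ be the triangle whose row $m-1$ consists of $m-1-e_m$ ones followed by $e_m$ zeros.

**Theorem 1** (Striker [S, Theorem 3.5]). *The map $B$ is a bijection $S_n\to P_n$. Suppose that the matrix $\sigma$ has $p$ inversions, that the one in its last row is in column $k$, and that the one in its last column is in row $\ell$. Then:*

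- *$B(\sigma)$ has $p$ zeros;*
- *exactly $n-k$ of them are in the last row;*
- *the lowest one in diagonal $n-1$ is in row $\ell-1$, and if $\ell=1$ that diagonal contains no one.*

The three statistics of the triangle determine $(p,k,\ell)$. So $B$ restricts to a bijection for each fixed triple, which is the form stated in [S].

### Previous work

The simplest proof of Theorem 1 that I know in the literature is Striker's. It uses the bijection between alternating sign matrices and monotone triangles, and the criterion that locates the entries $-1$ under that bijection. She builds an array recursively from the boolean triangle, checks that it is a monotone triangle, and checks that its matrix has no $-1$. She then follows each statistic through both maps. Huang and Striker [HS] extend the bijection, up to a reflection, beyond permutations. They use the Gao–Huang bijection between pipe dreams and bumpless pipe dreams.

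Inversion sequences are classical [EC1, §1.3], and their relevance here has been noticed before:

- Striker observes that the rows of a triangle in $P_n$ can be chosen independently [S, Proposition 3.2]. In proving [S, Corollary 4.19], she deduces from her proof of Theorem 1 that the rows contain $e_m$ zeros.
- Huang and Striker identify these triangles with bottom pipe dreams, whose weights are Lehmer codes.
- For descending plane partitions, Fulmek [F], following Lalonde, replaced monotone triangles by inversion words.

### What is new

1. **A direct proof of Theorem 1** (Section 2). We take the inversion sequence as the definition of the map, where [S] obtains it as a consequence. This removes the intermediate triangle, its verification, and both auxiliary results on alternating sign matrices. The proof cites nothing. The map is Striker's, and only the simplification is claimed.

2. **A formula for the plane partition of a permutation** (Theorem 2). It gives a one-line characterization of permutation TSSCPPs, in place of the forbidden configurations of [S, Lemma 3.3 and Theorem 3.4].

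3. **A sharp comparison of Striker's two orders on $S_n$** (Theorem 4 and Proposition 6). It implies both of her Catalan theorems [S, Theorems 4.11 and 4.13], which she proves separately by analysing covering relations. Our statement needs a hypothesis on only one of the two permutations compared.

To my knowledge, the results in items 2 and 3 have not appeared before. For completeness we also prove the remaining headline result of [S], her Corollary 4.19, by a known argument.

## 2. Proof of Theorem 1

Any $0/1$ triangle with weakly decreasing rows satisfies (1): add $1\ge b_{j,n-j}$ to the inequalities $b_{i,n-j-1}\ge b_{i,n-j}$ for $j<i\le r$. So an element of $P_n$ is a free choice, for each $m=1,\dots,n$, of the number $e_m\in\{0,\dots,m-1\}$ of zeros in row $m-1$. Each such choice is the inversion sequence of exactly one $\sigma$: for $m=n,n-1,\dots,1$ in turn, $\sigma(m)$ must be, and can be, the $(e_m+1)$-st largest of the $m$ values not yet used. Hence $B$ is a bijection.

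The number of zeros is $\sum_m e_m=p$. Since $\sigma(n)=k$, the last row has $e_n=n-k$ zeros. Since $\sigma(\ell)=n$, we have $e_\ell=0$, and $e_m>0$ for all $m>\ell$. So row $\ell-1$ ends in a one (or is empty, if $\ell=1$), and every lower row ends in a zero. ∎

**Remark (this is Striker's map).** Striker builds a monotone triangle $a$ upwards from the row $1,\dots,n$. She sets $a_{i,j}=a_{i+1,j-1}$ if $b_{i,j}=1$, and $a_{i,j}=a_{i+1,j}$ if $b_{i,j}=0$. Then $\sigma(m)$ is the entry of row $m$ of $a$ that is missing from row $m-1$. If row $m-1$ of $b$ has $e_m$ zeros, her rule keeps the first $m-1-e_m$ and the last $e_m$ entries of row $m$. It therefore deletes the $(e_m+1)$-st largest, exactly as above.

## 3. The plane partition of a permutation

We first write the standard encodings of a TSSCPP $t=(t_{i,j})_{1\le i,j\le 2n}$ in coordinates. Its *fundamental domain* is the array $(t_{n+r,n+c})_{1\le r\le c\le n}$.

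We use one classical fact, due in an equivalent form to Mills, Robbins and Rumsey [MRR]. *Taking the fundamental domain is a bijection from TSSCPPs onto the nonnegative integer arrays of this shape that weakly decrease along rows and columns and satisfy $t_{n+1,n+c}\le n-c$ for all $c$.*

Let $g_m=(g_{m,1}\ge\dots\ge g_{m,m})$ be the diagonal of length $m$ of the fundamental domain, so that $g_{m,r}=t_{n+r,\,2n-m+r}$. The conditions become

$$
0\le g_{m,r}\le m-1,\qquad g_{m+1,r}\ge g_{m,r}\ge g_{m+1,r+1}. \tag{2}
$$

Up to normalization, this is the Gelfand–Tsetlin form used in [CB]. The *magog triangle* of [S] has the same entries, rearranged and shifted by constants that depend only on position. Entrywise comparison of magog triangles is therefore entrywise comparison of the arrays $g$.

For $s\ge1$, let

$$
N_g(m,s)=\#\{r:g_{m,r}\ge s\}
$$

be the number of cubes at height $s$ over the diagonal $g_m$. Then $g_{m,r}\ge s$ if and only if $N_g(m,s)\ge r$. So $N_g$ determines $g$, and

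$$
g\le g'\iff N_g\le N_{g'}. \tag{3}
$$

Here and below, inequalities between arrays or sequences are entrywise.

By (2), $N_g(m,s)$ is zero for $m\le s$, and it grows by $0$ or $1$ when $m$ grows by $1$. The boundary of the layer of cubes at height $s$ is a lattice path, as in Doran's encoding [D]. In the coordinates of [S], its vertices are $(n-s+N_g(m,s),\,n-m)$ for $m=s,\dots,n$. By definition, diagonal $n-s$ of the boolean triangle of $t$ records the steps of this path, with $1$ for a vertical step and $0$ for a diagonal step. That is,

$$
b_{m-1,n-s}=1-\bigl(N_g(m,s)-N_g(m-1,s)\bigr)\qquad(1\le s<m\le n). \tag{4}
$$

In particular, $b$ determines $N_g$, and hence $t$.

**Theorem 2.** *In the TSSCPP with boolean triangle $B(\sigma)$, the diagonal $g_m$ is the decreasing rearrangement of $(e_1,\dots,e_m)$. A TSSCPP is a permutation TSSCPP if and only if each $g_{m+1}$ arises from $g_m$ by inserting one entry.*

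*Proof.* Define $g$ by sorting the prefixes of $e(\sigma)$. It satisfies (2), because $0\le e_h\le h-1$ and because inserting a number into a sorted list gives a list that interlaces with it. For this $g$, the function $N_g$ is

$$
N_\sigma(m,s):=\#\{h\le m:e_h\ge s\}. \tag{5}
$$

By (4), the $s$-th entry from the right in row $m-1$ of its boolean triangle is zero exactly when $s\le e_m$. So that triangle is $B(\sigma)$. This proves the first assertion and, by Theorem 1, the "only if" part of the second.

Conversely, suppose each $g_m$ arises from $g_{m-1}$ by inserting an entry $e_m$, where $g_0$ is empty. Then $0\le e_m\le m-1$ by (2). So $e=e(\sigma)$ for some $\sigma$, and $g$ is the array just considered. ∎

**Example.** For $\sigma=463512$ we have $e=(0,0,2,1,4,4)$. The rows of $B(\sigma)$ are $1,\ 00,\ 110,\ 0000,\ 10000$. Writing the sorted prefixes of $e$ along diagonals gives

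$$
\begin{matrix}
4&4&2&2&0&0\\
 &4&2&1&0&0\\
 & &2&1&0&0\\
 & & &1&0&0\\
 & & & &0&0\\
 & & & & &0
\end{matrix}
$$

This is the fundamental domain of the TSSCPP in [S, Figure 1].

## 4. The order theorems

Striker defines two partial orders on $S_n$. The *boolean order* $\le_{\rm bool}$ (her $TBool_n^{\rm Perm}$) is reverse entrywise comparison of boolean triangles. The *magog order* $\le_{\rm mag}$ (her $T_n^{\rm Perm}$) is entrywise comparison of magog triangles. By the definition of $B$, and by (3) and Theorem 2,

$$
\sigma\le_{\rm bool}\tau\iff e(\sigma)\le e(\tau),\qquad\quad
\sigma\le_{\rm mag}\tau\iff N_\sigma\le N_\tau. \tag{6}
$$

As in [S], consider the integer sequences $(x_1,\dots,x_n)$ with $i\le x_i\le n$, under reverse entrywise comparison. The *Tamari lattice* $Tam_n$ consists of those for which $i\le j\le x_i$ implies $x_j\le x_i$ [HT]. The *Catalan distributive lattice* $Cat_n$ consists of the weakly increasing ones.

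Substitute $x_i=n-e_{n+1-i}$. The two lattices become the entrywise orders on the inversion sequences satisfying, respectively,

$$
e_m<h\le m\ \Longrightarrow\ e_h\ge e_m, \tag{T}
$$

$$
e_1\le e_2\le\dots\le e_n. \tag{C}
$$

A permutation *avoids* a pattern if none of its subsequences has the same relative order as the pattern. The next lemma is standard (compare [BW, §9]), and we include its proof.

**Lemma 3.** *A permutation $\sigma$ avoids $132$ if and only if $e(\sigma)$ satisfies* (T). *It avoids $213$ if and only if $e(\sigma)$ satisfies* (C).

*Proof.* Let $E_m=\{h<m:\sigma(h)>\sigma(m)\}$, so that $e_m=|E_m|$.

Positions $a<h<m$ form a $132$ exactly when $a\notin E_m$ and $h\in E_m$. So $\sigma$ avoids $132$ if and only if $E_m=\{1,\dots,e_m\}$ for all $m$. If this holds and $e_m<h\le m$, then $\sigma(h)\le\sigma(m)$, so $E_h\supseteq\{1,\dots,e_m\}$. This gives (T). If it fails, some $E_m$ contains an $h>e_m$. Then $E_h\subseteq E_m\setminus\{h\}$, so $e_h<e_m$ and (T) fails.

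Positions $a<h<m$ form a $213$ exactly when $a\in E_h\setminus E_m$. So $\sigma$ avoids $213$ if and only if $E_1\subseteq\dots\subseteq E_n$. This is equivalent to (C), because consecutive sets are always comparable: $E_m\subseteq E_{m+1}$ if $\sigma(m)>\sigma(m+1)$, and $E_{m+1}\subseteq E_m$ otherwise. ∎

**Theorem 4.** *If $\sigma\le_{\rm bool}\tau$, then $\sigma\le_{\rm mag}\tau$. The converse holds if $\sigma$ avoids $132$ or $\tau$ avoids $213$.*

*Proof.* The first claim is immediate from (5) and (6).

For the converse, let $e=e(\sigma)$ and $f=e(\tau)$, and suppose that $e_m>f_m$ for some $m$. Put $s=e_m$. Only the $m-s$ indices $h$ with $s<h\le m$ can contribute to $N_\sigma(m,s)$ or $N_\tau(m,s)$. The index $m$ contributes for $\sigma$ but not for $\tau$. Hence

$$
N_\sigma(m,s)>0\qquad\text{and}\qquad N_\tau(m,s)<m-s.
$$

If $\sigma$ avoids $132$, then (T) gives $N_\sigma(m,s)=m-s$. If $\tau$ avoids $213$, then (C) gives $N_\tau(m,s)=0$. In either case $N_\sigma(m,s)>N_\tau(m,s)$, so $\sigma\not\le_{\rm mag}\tau$. ∎

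**Corollary 5** ([S, Theorems 4.11 and 4.13, Corollary 4.20]). *In both the magog order and the boolean order, the $132$-avoiding permutations induce a subposet isomorphic to $Tam_n$, and the $213$-avoiding permutations induce a subposet isomorphic to $Cat_n$.*

*Proof.* By Lemma 3, $\sigma\mapsto e(\sigma)$ maps the two classes bijectively onto the inversion sequences satisfying (T) and (C), respectively. By Theorem 4 and (6), on each class both orders become the entrywise order. ∎

The two pattern classes in Theorem 4 cannot be enlarged.

**Proposition 6.** *If $\sigma$ contains $132$, there is a $\tau$ with $\sigma\le_{\rm mag}\tau$ and $\sigma\not\le_{\rm bool}\tau$. If $\tau$ contains $213$, there is a $\sigma$ with the same two properties.*

*Proof.* Suppose $e(\tau)$ arises from $e(\sigma)$ by exchanging two unequal entries so that the larger moves left. Then $N_\sigma\le N_\tau$ by (5), but $e(\sigma)\not\le e(\tau)$. So it suffices to find such a pair of inversion sequences.

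If $\sigma$ contains $132$, the failure of (T) for $e=e(\sigma)$ gives $h<m$ with $e_h<e_m<h$. Exchanging $e_h$ and $e_m$ gives an inversion sequence, which defines $\tau$.

If $\tau$ contains $213$, the failure of (C) for $f=e(\tau)$ gives $f_m>f_{m+1}$ for some $m$. Exchanging these entries gives an inversion sequence, which defines $\sigma$. ∎

Finally, a cover in the *weak order* exchanges two values $v,v+1$ that appear in increasing order. A cover in the *strong Bruhat order* is a transposition that raises the inversion number by one. Up to symmetry, the argument below is that of Bouvel, Ferrari and Tenner [BFT, §1].

**Corollary 7** ([S, Corollary 4.19]). *The boolean order is isomorphic to the product of chains $[2]\times[3]\times\dots\times[n]$. It contains the weak order and is contained in the strong Bruhat order.*

*Proof.* The first claim follows from (6), since the $e_m\in\{0,\dots,m-1\}$ can be chosen freely.

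If $e_m<m-1$, let $\sigma(h)$ be the largest value that precedes $\sigma(m)$ and is smaller than it. Exchange $\sigma(h)$ and $\sigma(m)$. None of the first $m$ values lies strictly between them, so among the first $m$ positions only the comparison of $h$ with $m$ changes. Each later position keeps its value and its set of earlier values. Thus $e_m$ rises by one and the other entries of $e$ are unchanged.

These exchanges are therefore exactly the covers of the boolean order. They include every weak cover, as the case $\sigma(m)=\sigma(h)+1$, and each of them is a strong cover. ∎
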